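# Exact Turing Conditions in Stratified Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** A reacting layer on an inert, diffusive substrate is the usual setting for synthetic pattern formation in bacterial colonies. Its dispersion relation is transcendental and has been analysed mainly through thin-layer asymptotics and numerical root finding. These suggest that a substrate in which all species diffuse equally can only hinder a Turing instability. We prove this for two species, at every layer thickness, substrate depth and permeability, and for oscillatory as well as stationary modes. For three or more species we show that it is false whenever the surface diffusivities are not all equal. For two-species layers below an explicit thickness, we replace the dispersion relation by a closed-form condition that is necessary and sufficient for instability. We also treat two species with unequal substrate diffusivities. If the inhibitor is the faster species in both regions, the kinetics that can be destabilised are exactly those in one of the two classical Turing spaces. If the activator is faster in both, the substrate can generate oscillations outside these spaces.

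## 1 Introduction

The conditions for Turing's diffusion-driven instability [1] in a single homogeneous medium reduce, for two species, to a few algebraic inequalities [2]. Many patterning systems are layered, however. Engineered bacteria are grown on agar, for example, and their signalling molecules spread into a substrate that takes no part in the reactions [3]. To design such a system, one needs to know how far the classical conditions still apply.

Layered models differ in how much transverse structure they retain. If each layer is well mixed in depth, stability is a finite matrix problem [4, 5]. Bulk-surface models resolve the substrate but give the reacting layer no thickness. In these, a passive bulk is known to be capable of driving both patterns and oscillations [6, 7, 8, 9].

Krause et al. [10] resolved both regions and derived a determinant condition for the growth rates. They excluded instability when the diffusivities are equal within each region, and classified several thin-surface limits. From these limits and from computations, they argued that an inert bulk usually shrinks the Turing space, and that one with equal diffusivities should not drive an instability. Diez et al. [11] extended the study of bilayers to cross-diffusion, with a thin upper layer. Mahashri et al. [12] recently treated nonlinear coupling of a single morphogen, again through a thin-layer reduction. Both [12] and the review [13] stress how difficult the unreduced dispersion relation is to use.

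Our first objective is to decide, without a thin-layer approximation, when the substrate of [10] can destabilise kinetics that are classically stable. Our second is to obtain an explicit instability condition for a given geometry.

A natural tool is a quadratic Lyapunov function common to reaction and diffusion, as used for the classical problem by Elragig and Townley [14]; see [15] for the planar theory. Such a function need not exist, even for two species with no Turing instability. We therefore treat the response of the substrate as an independent complex variable, and reduce the problem to the two extreme cases of a pure leak and a pure store. This step is in the spirit of stability tests for polynomials in several variables [16]. Each extreme is then excluded by its own integral identity.

Section 2 states the model and summarises the results. Section 3 develops the linear analysis, and Section 4 gives the instability conditions for two species. Section 5 constructs systems that are destabilised by the substrate, and Section 6 discusses the consequences. A matrix lemma is proved in Appendix A.

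## 2 Two-Region Model

We use the nondimensional model of [10]. There are $n$ species, with concentrations $u_B$ in the bulk $[0,L]\times[0,h]$ and $u_S$ in the surface $[0,L]\times[h,h+\varepsilon]$. They satisfy

$$
\partial_t u_S=D_S\nabla^2u_S+f(u_S),\qquad \partial_tu_B=D_B\nabla^2u_B, \tag{1}
$$

$$
D_S\partial_yu_S=D_B\partial_yu_B=\eta\,(u_S-u_B)\quad\text{at } y=h, \tag{2}
$$

with no flux through the outer boundary. The matrices $D_S$ and $D_B$ are positive and diagonal. A *geometry* is a choice of $\varepsilon,h,\eta,L>0$. We call the substrate *neutral* if $D_B=d_BI$.

Let $J$ be the Jacobian of $f$ at a zero $u^*$. We study the equilibrium $u_S=u_B=u^*$. Write $\lambda_C(\mu;D)$ for the largest real part of an eigenvalue of $J-\mu D$. A matrix is *Hurwitz* if all its eigenvalues have negative real part. We compare two sets of Hurwitz Jacobians.

- The classical Turing space $\mathcal T(D)$ consists of those with $\lambda_C(\mu;D)>0$ for some $\mu>0$.
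- The stratified Turing space $\mathcal T(D_S,D_B)$ consists of those for which, in some geometry, (1)–(2) has a growth rate with positive real part.

For $n=2$ we may relabel the species and rescale them by nonzero real factors. A Hurwitz matrix with negative diagonal entries then has negative definite symmetric part. Every other Hurwitz matrix takes the form

$$
J=\begin{pmatrix}a&-b\\ b&-c\end{pmatrix},\qquad 0\le a<c,\quad b>\sqrt{ac}, \tag{3}
$$

in which species 1 is the activator. The *ratio* of $D=\operatorname{diag}(d_1,d_2)$ is $r=d_2/d_1$, and $r_S,r_B$ denote the ratios in the two regions. The classical conditions say that $J-\mu D$ is Hurwitz for all $\mu\ge0$ exactly when $r<r_c$, and that $J\in\mathcal T(D)$ exactly when $r>r_c$. Here

$$
\sqrt{r_c}=\frac{b+\sqrt{b^2-ac}}{a}>1,
$$

with $r_c=\infty$ if $a=0$.

We shall see that

$$
\mathcal T(D_S)\cup\mathcal T(D_B)\subseteq\mathcal T(D_S,D_B) \tag{4}
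$$

always holds. The substrate gives a new route to instability exactly when this inclusion is strict. Table 1 collects our results on this question.

| Species | Diffusion | Instability outside both classical spaces? | Result |
|---|---|---|---|
| 2 | neutral substrate | never | Theorem 1 |
| 2 | $r_Sr_B\ge1$ | never | Theorem 3 |
| 2 | arbitrary | never with a real growth rate | Theorem 3 |
| 2 | $r_S\le1$, $r_B<1$ | yes, oscillatory | Proposition 4 |
| $\ge3$ | neutral substrate, $D_S\not\propto I$ | yes | Theorem 5 |
| 3 | neutral substrate, $D_S=\operatorname{diag}(1,2,4)$ | yes, stationary | Proposition 6 |

*Table 1. "Never" refers to all kinetics and geometries. "Yes" means that suitable kinetics and a suitable geometry exist.*

## 3 Linear Stability Analysis

### 3.1 The dispersion relation

On $L^2$, the linearised operator is a bounded perturbation of a nonpositive self-adjoint operator with compact resolvent. It therefore generates an analytic semigroup whose growth bound is determined by its eigenvalues [17]. Every nonzero lateral cosine component of an eigenfunction is again an eigenfunction. Hence it suffices to consider modes

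$$
e^{\lambda t}s(y)\cos kx\ \text{ in the surface},\qquad e^{\lambda t}w(y)\cos kx\ \text{ in the bulk},
$$

with $k$ a nonnegative multiple of $\pi/L$. No completeness assumption is needed.

Let $\operatorname{Re}\lambda\ge0$. Solving the bulk equation and using (2) gives

$$
D_Ss''=As,\qquad s'(h+\varepsilon)=0,\qquad D_Ss'(h)=Ks(h), \tag{5}
$$

where $A=\lambda I+k^2D_S-J$, $K=\operatorname{diag}(\kappa_i)$, and

$$
\kappa_i(\lambda)=\frac{\eta\psi_i}{\eta+\psi_i},\qquad \psi_i=d_{Bi}\,m_i\tanh(hm_i),\qquad m_i^2=k^2+\frac{\lambda}{d_{Bi}}.
$$

Let $Q=\{z:\operatorname{Re}z\ge0,\ \operatorname{Im}z\ge0\}$. The expansion

$$
m\tanh(hm)=\frac2h\sum_{j\text{ odd}}\frac{m^2}{m^2+(j\pi/2h)^2} \tag{6}
$$

shows that $\kappa_i$ is holomorphic on the closed right half-plane and real on its real axis. It vanishes there only if $\lambda=k=0$. Moreover,

$$
\kappa_i(Q)\subseteq Q,\qquad |\kappa_i|\le\min\{\eta,\ h|\lambda+k^2d_{Bi}|\}. \tag{7}
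$$

Put $M^2=D_S^{-1}A$, and define the matrices

$$
C=\cosh(\varepsilon M),\qquad Z=D_SM\sinh(\varepsilon M),
$$

which are entire functions of $\lambda$. For any matrix $K$, problem (5) has a nonzero solution exactly when

$$
F(\lambda,K):=\det(KC+Z)=0.
$$

Up to a nonvanishing factor, $F(\lambda,K(\lambda))=0$ is the dispersion relation of [10]. Where $C$ is invertible we write $\Lambda=ZC^{-1}$, so that $F=\det(K+\Lambda)\det C$.

For $j\ge0$ set

$$
\nu_j=\Big(\frac{j\pi}{2\varepsilon}\Big)^2,\qquad \mu_j=k^2+\nu_j,\qquad p_j(\lambda)=\det(\lambda I+\mu_jD_S-J).
$$

The product expansions of $\cosh$ and $\sinh$ give

$$
\det C=\prod_{j\text{ odd}}\frac{p_j}{\nu_j^n\det D_S},\qquad \det Z=\varepsilon^np_0\prod_{j\ge2\text{ even}}\frac{p_j}{\nu_j^n\det D_S}. \tag{8}
$$

As $|\lambda|\to\infty$ in $Q$, we may take $M=\sqrt\lambda\,(D_S^{-1/2}+o(1))$. Then $\tanh(\varepsilon M)\to I$, and so

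$$
\Lambda/\sqrt\lambda\to D_S^{1/2}. \tag{9}
$$

In particular, $F(\lambda,K(\lambda))>0$ for large real $\lambda$.

We repeatedly use Hurwitz's theorem, by which an isolated zero of a holomorphic function persists under locally uniform perturbation. It shows that instability survives small changes in $J$ and $k$.

It also proves (4), by justifying two limits found in [10]. As $\eta\to0$, we have $F\to\det Z$, which contains the factor $p_0$. Alternatively, take $h=\eta=1$, $k^2=\varepsilon\mu$ and $\lambda=\varepsilon\ell$. Then

$$
\varepsilon^{-n}F\to\det(\ell I+\mu D_B-J)\quad\text{as }\varepsilon\to0.
$$

### 3.2 An integral identity

Let $P$ be any constant complex matrix. Multiplying (5) by $s^*P$ and integrating by parts gives

$$
\int_h^{h+\varepsilon}\big(s'^*PD_Ss'+s^*PAs\big)\,dy+s(h)^*PKs(h)=0. \tag{10}
$$

When $K=K(\lambda)$, the same calculation in the bulk shows that the last term equals

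$$
\int_0^h\big(w'^*PD_Bw'+w^*P(\lambda I+k^2D_B)w\big)\,dy+\eta\,(s-w)^*P(s-w)\big|_{y=h}. \tag{11}
$$

Suppose that $\lambda$ and all $\kappa_i$ lie in $Q$, and take $P=I$. Every term in (10) other than the one containing $J$ lies in $Q$. Hence

$$
F(\lambda,K)=0\quad\Longrightarrow\quad|\lambda|\le\|J\|. \tag{12}
$$

Write $X\succ0$ if $\operatorname{Re}x^*Xx>0$ for all nonzero complex $x$, and $X\succeq0$ for the weak inequality. We shall use the following multipliers, where $t>1$:

$$
H_t=\begin{pmatrix}1&-\frac{2t}{1+t^2}\\[2pt]-\frac{2t}{1+t^2}&1\end{pmatrix},\qquad R_t=\begin{pmatrix}1&-2/t\\0&1\end{pmatrix}.
$$

**Lemma 1.** *Let $J$ have the form (3), and let $E$ be a positive diagonal matrix with ratio $r$. Take $t<\sqrt{r_c}$ sufficiently close to $\sqrt{r_c}$, or sufficiently large if $r_c=\infty$.*

*(a) $H_t\succ0$ and $-H_tJ\succ0$. Also $H_tE\succ0$ if $t^{-2}<r<t^2$.*

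*(b) $R_t\succ0$ and $-R_tJ\succ0$. Also $R_tE\succ0$ if $r<t^2$.*

*(c) If $r\le1$, there is a complex matrix $P$ with $iP\succeq0$, $PE\succ0$ and $-PJ\succ0$.*

The proof is in Appendix A. Part (a) gives an explicit common Lyapunov function of the kind studied in [14, 15]. No such function exists when $r\le1/r_c$. Indeed, it would also serve for $E^{-1}$ and make $J-\mu E^{-1}$ Hurwitz for all $\mu\ge0$. Parts (b) and (c) cover this range.

### 3.3 Reduction to extreme substrates

For a neutral substrate, $K=\kappa I$. We now regard $\kappa\in Q$ as independent of $\lambda$. A real value represents a pure leak. An imaginary value, paired with an imaginary $\lambda$, represents a pure store.

**Lemma 2.** *Let $n=2$, $J_{12}=-J_{21}$ and $\operatorname{tr}(J-k^2D_S)<0$. Suppose that $F(i\omega,i\Omega I)\ne0$ for all $\omega,\Omega>0$. Then $F(i\omega,\kappa I)\neq0$ for all $\omega>0$ and all $\kappa\in Q$.*

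*Proof.* First let $\kappa\ge0$ be real, and suppose that (5) has a nonzero solution with $\lambda=i\omega$. Take $P=\operatorname{diag}(1,-1)$ in (10). The matrices $PD_S$, $PK$ and $PJ$ are real and symmetric, so the imaginary part gives $\|s_1\|=\|s_2\|$ in $L^2$. With $P=I$, the real part of the left side of (10) is then at least

$$
-\operatorname{tr}(J-k^2D_S)\,\|s_1\|^2>0,
$$

which is a contradiction.

Next, $\operatorname{Im}p_j(i\omega)=\omega\operatorname{tr}(\mu_jD_S-J)>0$, so $C$ is invertible by (8). Thus $F(i\omega,\kappa I)$ is a quadratic in $\kappa$, and its roots are the eigenvalues of $-\Lambda(i\omega)$. These depend continuously on $\omega>0$. By (9), they lie in the open left half-plane for large $\omega$. They never meet the boundary of $Q$, by the first paragraph and the hypothesis. Hence they never enter $Q$. ∎

## 4 Instability Conditions for Two Species

### 4.1 Neutral substrates and layers of any thickness

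**Theorem 1.** *Let $n=2$ and $D_B=d_BI$. In every geometry, each growth rate at lateral wavenumber $k$ satisfies*

$$
\operatorname{Re}\lambda\le\max\Big\{0,\ \max_{\mu\ge k^2}\lambda_C(\mu;D_S)\Big\}. \tag{13}
$$

*If $\lambda_C(\mu;D_S)<0$ for all $\mu\ge k^2$, then $\operatorname{Re}\lambda<0$. Consequently, $\mathcal T(D_S,d_BI)=\mathcal T(D_S)$.*

*Proof.* Fix $\sigma\ge0$ such that $\lambda_C(\mu;D_S)<\sigma$ for all $\mu\ge k^2$. It suffices to prove that every growth rate has $\operatorname{Re}\lambda<\sigma$.

Put $J'=J-k^2D_S-\sigma I$. Then $J'-\mu D_S$ is Hurwitz for all $\mu\ge0$. On the line $\lambda=\sigma+i\omega$, problem (5) has $A=i\omega I-J'$. We claim that it has no nonzero solution with $K=\kappa I$ in either of the following cases:

- $\omega>0$ and $\kappa\in Q$;
- $\omega=0$ and $\kappa\ge0$.

Relabelling and rescaling the species does not change $F$. If this makes $-J'\succ0$, the claim follows from (10) with $P=I$. Otherwise we may take $J'$ in the form (3), and its critical ratio satisfies $r_S<r_c$. Choose $t$ as in Lemma 1, with $t^2>r_S$.

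For $\omega=0$, take $P=R_t$. Lemma 1(b) makes the real part of the left side of (10) positive, so there is no solution.

For $\omega>0$, consider first $\kappa=i\Omega$ with $\Omega>0$. If $r_S>1$, take $P=H_t$. If $r_S\le1$, take $P$ from Lemma 1(c) with $E=D_S$. In both cases

$$
iP\succeq0,\qquad PD_S\succ0,\qquad -PJ'\succ0,
$$

so (10) is again impossible. Lemma 2, applied to $J'$ with $k=0$, extends this to all $\kappa\in Q$. The claim is proved.

Now consider the functions

$$
F_\theta(\lambda)=F\big(\lambda,\theta\kappa(\lambda)I\big),\qquad \theta\ge0. \tag{14}
$$

By (7), the claim and complex conjugation, none of them vanishes on $\operatorname{Re}\lambda=\sigma$. By (12), their zeros to the right of this line are uniformly bounded. The argument principle shows that the number of these zeros is independent of $\theta$. For $\theta=0$ there are none, by (8). Hence there are none for $\theta=1$.

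The final assertion follows from (13) and (4). ∎

Thus a neutral substrate cannot raise the largest classical growth rate when that rate is positive. Nor can it destabilise any wavenumber above the classical band.

### 4.2 A closed-form condition in a given geometry

Now let $J\in\mathcal T(D_S)$, with $D_S=\operatorname{diag}(d_1,d_2)$. Define

$$
\tau(\mu)=\operatorname{tr}(\mu D_S-J),\qquad \chi(\mu)=\det(\mu D_S-J)=d_1d_2(\mu-\mu_-)(\mu-\mu_+),
$$

where $0<\mu_-<\mu_+$ are the ends of the classical band. We assume that

$$
\Big(\frac{\pi}{2\varepsilon}\Big)^2\ \ge\ \operatorname{tr}(D_S^{-1}J)+\operatorname{tr}(D_S^{-1})\,\frac{\det J}{|\operatorname{tr}J|}. \tag{15}
$$

This places no restriction on the substrate. For $\mu_-<k^2<\mu_+$, put

$$
\alpha=\sqrt{k^2-\mu_-}\,\tanh\!\big(\varepsilon\sqrt{k^2-\mu_-}\big),\qquad \beta=\sqrt{\mu_+-k^2}\,\tan\!\big(\varepsilon\sqrt{\mu_+-k^2}\big),
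$$

$$
\kappa_0=\kappa(0)=\Big(\frac1\eta+\frac{\coth kh}{d_Bk}\Big)^{-1}.
$$

**Theorem 2.** *Let $D_B=d_BI$, and assume (15). The wavenumber $k$ has a growth rate with positive real part if and only if*

$$
\mu_-<k^2<\mu_+\qquad\text{and}\qquad \kappa_0^2+\frac{\alpha\,\tau(\mu_+)+\beta\,\tau(\mu_-)}{\mu_+-\mu_-}\,\kappa_0<d_1d_2\,\alpha\beta. \tag{16}
$$

*In that case there is exactly one such growth rate, and it is real.*

*Proof.* Theorem 1 deals with $k^2>\mu_+$, so let $k^2\le\mu_+$. Take $J$ in the form (3). Write

$$
\tau_j=\tau(\mu_j),\qquad \chi_j=\chi(\mu_j),\qquad T=\operatorname{tr}\Lambda,\qquad \Delta=\det\Lambda.
$$

Since $\operatorname{tr}(D_S^{-1}J)=\mu_-+\mu_+$, condition (15) gives $\nu_1>\mu_+$. Hence $p_j$ has no zero with $\operatorname{Re}\lambda\ge0$ for any $j\ge1$. On this half-plane, $\det C\neq0$ and

$$
F(\lambda,\kappa I)=(\kappa^2+T\kappa+\Delta)\det C. \tag{17}
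$$

*Step 1: $\operatorname{Im}\Delta(i\omega)>0$ for $\omega>0$.* Let $\mu_*<0$ be the zero of $\tau$. Then $\chi/\tau$ is an affine function plus $\chi(\mu_*)/\tau$, and $\chi(\mu_*)>0$. So $\chi/\tau$ is convex on $[0,\infty)$.

Condition (15) is a rearrangement of $(\chi/\tau)(\nu_1)\ge(\chi/\tau)(0)$. By convexity, the sequence $\chi_j/\tau_j$ is nondecreasing.

The angles $\phi_j=\arg p_j(i\omega)\in(0,\pi)$ satisfy

$$
\cot\phi_j=\frac1\omega\,\frac{\chi_j}{\tau_j}-\frac{\omega}{\tau_j},
$$

so they decrease strictly to zero. By (8),

$$
\arg\Delta=\phi_0-\phi_1+\phi_2-\cdots\in(0,\pi).
$$

*Step 2: $\operatorname{Re}T(i\omega)>0$ for $\omega\ge0$.* Put $\delta_1=d_1+d_2$ and $\delta_2=d_1d_2$. Expansion (6), with $\varepsilon$ in place of $h$, gives

$$
T=\frac2\varepsilon\sum_{j\text{ odd}}\operatorname{tr}\big[A(A+\nu_jD_S)^{-1}D_S\big]=\frac2\varepsilon\sum_{j\text{ odd}}\frac{\delta_1p_0+\nu_j\delta_2(2i\omega+\tau_0)}{p_j}.
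$$

Let $e_j=\delta_1\chi_0+\nu_j\delta_2\tau_0$. The real part of the $j$th summand, multiplied by $|p_j|^2$, is

$$
\delta_1\omega^4+\Big[\delta_1\tau_0\tau_j+(\nu_j\delta_2\tau_j-\delta_1\chi_j)+(\nu_j\delta_2\tau_j-e_j)\Big]\omega^2+e_j\chi_j. \tag{18}
$$

Since $0\le k^2\le\mu_+<\nu_j$, the factorisation of $\chi$ gives

$$
0<\chi_j\le\delta_2\mu_j\nu_j,\qquad -\delta_2k^2\nu_j\le\chi_0\le\delta_2\nu_j^2.
$$

We also have $\tau(\mu)>\delta_1\mu$ and $\tau_j=\tau_0+\delta_1\nu_j$. It follows that

$$
\delta_1\chi_j<\nu_j\delta_2\tau_j,\qquad 0<e_j\le\nu_j\delta_2\tau_j.
$$

Every coefficient in (18) is therefore positive.

*Step 3: counting the zeros.* For $\omega,\Omega>0$ and $\kappa=i\Omega$, Steps 1 and 2 give

$$
\operatorname{Re}\Big(\kappa+T+\frac\Delta\kappa\Big)=\operatorname{Re}T+\frac{\operatorname{Im}\Delta}{\Omega}>0.
$$

By (17) and Lemma 2, the functions $F_\theta$ in (14) can vanish on the imaginary axis only at $\lambda=0$. There $T>0$, and $\Delta$ has the sign of $\chi_0$ by (8). Let $N(\theta)$ be the number of zeros with $\operatorname{Re}\lambda>0$. By (12), it is constant on any interval of $\theta$ on which $F_\theta(0)\neq0$.

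If $k^2<\mu_-$, then $F_\theta(0)$ never vanishes, and $N(1)=N(0)=0$.

If $\mu_-\le k^2\le\mu_+$, then $\kappa_0>0$, and $F_\theta(0)$ vanishes for exactly one value $\theta_*\ge0$. As $\theta\to\infty$, we have $F_\theta/(\theta\kappa)^2\to\det C$ uniformly on compact subsets of the closed half-plane. Hence $N(\theta)=0$ for $\theta>\theta_*$, and Hurwitz's theorem gives $N(\theta_*)=0$.

If $\theta_*>0$, then $\chi_0<0$ and $p_0$ has exactly one root with positive real part. So $N(\theta)=1$ for $0\le\theta<\theta_*$. This single zero is real, by conjugation.

In all cases, instability is equivalent to

$$
\kappa_0^2+T(0)\kappa_0+\Delta(0)<0,
$$

which requires $\mu_-<k^2<\mu_+$. For these $k$, the eigenvalues of $M^2$ at $\lambda=0$ are $k^2-\mu_\pm$. Interpolating $\sqrt z\tanh(\varepsilon\sqrt z)$ at these two points gives

$$
\Lambda(0)=\frac{\alpha(\mu_+D_S-J)+\beta(\mu_-D_S-J)}{\mu_+-\mu_-},\qquad \Delta(0)=-d_1d_2\alpha\beta.
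$$

This is (16). ∎

The substrate enters (16) only through $\kappa_0$, which increases with each of $\eta$, $h$ and $d_B$. The set of unstable wavenumbers therefore shrinks monotonically as any of these parameters increases.

The Schnakenberg example in [10] has $D_S=\operatorname{diag}(10^{-3},10^{-1})$, $J_{11}=19/21$, $J_{22}=-4.41$ and $\det J=4.41$. The right side of (15) is then below $2140$, so (15) holds for $\varepsilon\le0.03$. At $\varepsilon=10^{-2}$ and $D_B=D_S$, the computations in [10] show instability disappearing and then returning as $\eta$ increases. Theorem 2 shows that this cannot happen for the same layer on a neutral substrate.

Some bound on the thickness is necessary. Choose $\nu_1$ slightly below $\mu_+$ and $k>0$ small, so that $\mu_1$ is the only $\mu_j$ in the band. The isolated layer is stable at this $k$, but $\det C(0)<0$. For large $\eta$ and $d_B$ we then have $F(0,\kappa_0I)<0$, which gives a positive growth rate.

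### 4.3 Unequal diffusivities in the substrate

If neither diagonal entry of a Hurwitz $2\times2$ Jacobian is positive, then $-J\succeq0$ after rescaling. Equation (10) with $P=I$ then excludes instability. It remains to consider (3) with $a>0$.

**Theorem 3.** *Let $J$ have the form (3) with $a>0$.*

*(i) Some geometry has a positive real growth rate if and only if $\max(r_S,r_B)>r_c$.*

*(ii) If $r_Sr_B\ge1$, then $J\in\mathcal T(D_S,D_B)$ if and only if $\max(r_S,r_B)>r_c$.*

*Proof.* For sufficiency, use the two limits that prove (4), with $\varepsilon$ small in the first. In each case the limiting function has a simple positive zero. It persists and remains real.

For necessity, suppose that $r_S,r_B\le r_c$, and put $t=\sqrt{r_c}$. By continuity, Lemma 1(b) gives

$$
R_t\succ0,\qquad -R_tJ\succeq0,\qquad R_tD_S\succeq0,\qquad R_tD_B\succeq0.
$$

Take $P=R_t$ in (10) and (11). For real $\lambda>0$, every term has nonnegative real part, and the terms containing $\lambda$ have positive sum. This contradiction proves (i).

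If also $r_Sr_B\ge1$, both ratios lie in $[1/r_c,r_c]$. The same inequalities then hold for $H_t$, by Lemma 1(a). Since $H_t$ is symmetric, $\operatorname{Re}(\lambda x^*H_tx)=(\operatorname{Re}\lambda)\,x^*H_tx$. The contradiction therefore applies to every $\lambda$ with $\operatorname{Re}\lambda>0$. ∎

## 5 Example Systems Destabilised by the Substrate

We now show that the restrictions on the ratios and on the number of species cannot simply be removed. In each construction, we first find an instability for a Jacobian with $\lambda_C\le0$. Replacing $J$ by $J-\sigma I$, with $\sigma>0$ small, makes the classical problems strictly stable and preserves the instability.

When $K$, $C$ and $Z$ are invertible, the dispersion relation is equivalent to $\det(\Lambda^{-1}+K^{-1})=0$. If $A$ is invertible and $\varepsilon^2\|A\|$ is small, the series for $\coth$ gives

$$
\varepsilon\Lambda^{-1}=A^{-1}+\tfrac13\varepsilon^2D_S^{-1}+O(\varepsilon^4\|A\|). \tag{19}
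$$

### 5.1 Oscillations with a fast activator

**Proposition 4.** *Let $n=2$, $r_S\le1$ and $r_B<1$. There is a Jacobian of the form (3), in neither classical Turing space, and a choice of $\varepsilon,h,\eta$ for which all sufficiently small $k\ge0$ have a nonreal growth rate with positive real part.*

*Proof.* For a constant $\gamma>0$ to be chosen, take

$$
k=0,\qquad \eta=\varepsilon,\qquad h=\frac1\varepsilon,\qquad J=\frac\gamma\varepsilon\begin{pmatrix}1&-1\\1&-1\end{pmatrix}.
$$

Since $J^2=0$, we have $A^{-1}=I/\lambda+J/\lambda^2$. By (19), locally uniformly for $\operatorname{Re}\lambda>0$,

$$
\varepsilon(\Lambda^{-1}+K^{-1})=\frac{J}{\lambda^2}+\operatorname{diag}(y_1,y_2)+O(\varepsilon^2),\qquad y_i=1+\frac1\lambda+\frac{\varepsilon}{\sqrt{d_{Bi}\lambda}}.
$$

The determinant of this matrix is $y_1y_2+\gamma(y_2-y_1)/(\varepsilon\lambda^2)+O(\varepsilon)$. As $\varepsilon\to0$, it converges to

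$$
\lambda^{-5/2}\Big[\sqrt\lambda\,(1+\lambda)^2+\gamma\big(d_{B2}^{-1/2}-d_{B1}^{-1/2}\big)\Big]. \tag{20}
$$

The coefficient of $\gamma$ in the bracket is positive because $r_B<1$.

Fix $\arg\lambda=\varphi\in(2\pi/5,\pi/2)$. As $|\lambda|$ increases from $0$ to $\infty$, the argument of $\sqrt\lambda(1+\lambda)^2$ passes from $\varphi/2$ to $5\varphi/2>\pi$. This quantity is therefore negative at some point of the ray. Choose $\gamma$ so that (20) vanishes there.

The zero persists for small $\varepsilon$, and then under small changes in $J$ and $k$. For small $\sigma>0$, the matrix $J-\sigma I$ has the form (3). It lies in neither classical space, since $r_S,r_B\le1<r_c$. ∎

The proposition includes $D_B=D_S$. It shows that the laterally uniform mode can be unstable even though the kinetics are stable.

### 5.2 Three or more species

**Theorem 5.** *Let $n\ge3$. Suppose that two species, labelled 2 and 3, satisfy $d_{S2}\ge d_{S3}$ and $d_{B2}\ge d_{B3}$, with at least one inequality strict. Then there is $J\in\mathcal T(D_S,D_B)$ such that $J-\mu D_S$ and $J-\mu D_B$ are Hurwitz for all $\mu\ge0$.*

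*Proof.* Additional species can be taken to be uncoupled and linearly decaying, so let $n=3$. The problem is invariant under a simultaneous real similarity of $J$, $D_S$ and $D_B$. For $\rho>0$, the matrix

$$
\Pi=\begin{pmatrix}\rho&1\\ \rho(1-\rho)&1-\rho\end{pmatrix}
$$

is similar to $\operatorname{diag}(1,0)$. We may therefore work in a basis in which each diffusion matrix has the block form

$$
D=\operatorname{diag}\big(d_1,\ d_3I+(d_2-d_3)\Pi\big).
$$

In this basis, take

$$
J=\begin{pmatrix}0&-1&0\\1&0&0\\0&0&-\gamma\end{pmatrix},\qquad\gamma>0.
$$

*Classical stability.* For either diffusion matrix, put

$$
x=d_3+\rho(d_2-d_3)>0,\qquad q_1=\gamma+\mu(d_2+d_3),\qquad q_0=\gamma\mu x+\mu^2d_2d_3.
$$

The characteristic polynomial of $J-\mu D$ is

$$
(\lambda+\mu d_1)(\lambda^2+q_1\lambda+q_0)+\lambda+q_1-\mu x=\lambda^3+c_1\lambda^2+c_2\lambda+c_3.
$$

Here $c_1,c_2>0$, and

$$
c_3\ge\gamma(1+d_1x\mu^2)-\mu x,\qquad c_1c_2-c_3=q_1(q_0+\mu d_1q_1+\mu^2d_1^2)+\mu(d_1+x).
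$$

Given $\rho$, choose $\gamma$ so that $4\gamma^2d_1>x$ in both regions. Then $c_3>0$. By the Routh–Hurwitz criterion, $J-\mu D$ is Hurwitz for all $\mu>0$. At $\mu=0$ its eigenvalues are $\pm i$ and $-\gamma$.

*Stratified instability.* Take $k=0$, $h=\varepsilon$ and $\eta=3/\varepsilon$. Near $\lambda=i/2$, equation (19) and the same expansion in the bulk give

$$
\varepsilon(\Lambda^{-1}+K^{-1})=(\lambda I-J)^{-1}+\frac I\lambda+\frac{\varepsilon^2}3\big(I+D_S^{-1}+D_B^{-1}\big)+O(\varepsilon^4).
$$

The matrix $J$ is normal, with unit eigenvector $v=(1,-i,0)^T/\sqrt2$ for the eigenvalue $i$. In its eigenbasis, the expression above is diagonal at $\varepsilon=0$. Exactly one diagonal entry vanishes at $\lambda=i/2$, namely $1/(\lambda-i)+1/\lambda$, and its derivative there is $8$. The implicit function theorem gives a root

$$
\lambda=\frac i2-\frac{\varepsilon^2}{24}\,v^*\big(I+D_S^{-1}+D_B^{-1}\big)v+O(\varepsilon^4).
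$$

For each region,

$$
v^*D^{-1}v=\frac12\Big[\frac1{d_1}+\frac1{d_3}-\rho\Big(\frac1{d_3}-\frac1{d_2}\Big)\Big].
$$

Choose $\rho$ so large that the coefficient of $\varepsilon^2$ in $\lambda$ is positive. Then choose $\gamma$ as above, and $\varepsilon$ small. The root has $\operatorname{Re}\lambda>0$, and a small shift $J\mapsto J-\sigma I$ completes the proof. ∎

Together with Theorem 1, this settles the question for neutral substrates.

**Corollary.** *For any $d_B>0$, the equality $\mathcal T(D_S,d_BI)=\mathcal T(D_S)$ holds if and only if $n\le2$ or $D_S$ is a multiple of the identity.*

*Proof.* If $D_S\propto I$, which includes $n=1$, both sets are empty, as shown in [10]. This also follows from (10), with $P$ a Lyapunov matrix for $J$. The remaining cases are Theorems 1 and 5. ∎

### 5.3 A stationary instability on a neutral substrate

The instability in Theorem 5 is oscillatory. A neutral substrate can also create a stationary Turing instability.

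**Proposition 6.** *Let*

$$
D_S=\operatorname{diag}(1,2,4),\qquad B=\begin{pmatrix}1&0&-1\\0&1&-1\\-4&4&0\end{pmatrix},\qquad J=\tfrac1{16}D_S-B-\sigma I.
$$

*For all sufficiently small $\sigma>0$, the matrix $J-\mu D_S$ is Hurwitz for every $\mu\ge0$. There is nevertheless a neutral substrate and a geometry in which $k=0$ is stable and $k^2=1/32$ has a positive real growth rate.*

*Proof.* First set $\sigma=0$, and write $\ell=\mu-1/16$. The characteristic polynomial of $J-\mu D_S$ is

$$
\lambda^3+(2+7\ell)\lambda^2+(1+11\ell+14\ell^2)\lambda+12\ell^2+8\ell^3.
$$

For $\ell\ge-1/16$, its coefficients satisfy $c_1,c_2>0$, $c_3\ge0$ and

$$
c_1c_2-c_3=2+29\ell+93\ell^2+90\ell^3>0.
$$

Hence $\lambda_C\le0$, which proves the first assertion.

Choose $k$ and $\varepsilon$ so that $k^2=\nu_1=1/32$. At $\lambda=0$ we then have $M^2=X-\nu_1I$, where $X=D_S^{-1}B$ has eigenvalues $0,0,3/2$. Define $\zeta$ and $G$ by

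$$
\cosh\big(\varepsilon\sqrt{z-\nu_1}\big)=z\,\zeta(z),\qquad \sqrt{z-\nu_1}\,\sinh\big(\varepsilon\sqrt{z-\nu_1}\big)=G(z)\,\zeta(z).
$$

The function $\zeta$ is entire and positive on $[0,\infty)$, and $G(0)=-\sqrt{\nu_1}/\zeta(0)<0$. Thus

$$
F(0,\kappa I)=\det\zeta(X)\,\det\big(\kappa X+D_SG(X)\big),\qquad \det\zeta(X)>0.
$$

The last determinant in the expression for $F$ has no $\kappa^3$ term, since $\det X=0$. Using $X\operatorname{adj}X=0$, its coefficient of $\kappa^2$ is

$$
\operatorname{tr}\big(\operatorname{adj}X\;D_S\,G(X)\big)=\frac{G(0)}{8}\operatorname{tr}\big(\operatorname{adj}B\;D_S^2\big)=\frac{G(0)}8\,(4-16+16)<0.
$$

Here we used that the diagonal of $\operatorname{adj}B$ is $(4,-4,1)$. Fix $\kappa_*>0$ with $F(0,\kappa_*I)<0$. This inequality persists for small $\sigma>0$.

For any $h>0$, take $\eta=2\kappa_*$ and $d_B=2\kappa_*\coth(kh)/k$, so that $\kappa(0)=\kappa_*$. The dispersion function is negative at $\lambda=0$ and positive for large real $\lambda$. It therefore has a positive root.

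At $k=0$, (7) gives $|\kappa|\le h|\lambda|$. As $h\to0$, the dispersion function converges to $\det Z$ uniformly on $\{\operatorname{Re}\lambda\ge0,\ |\lambda|\le\|J\|\}$. By (8), the limit has no zeros there. Together with (12), this shows that $k=0$ is stable for small $h$. ∎

Here the substrate acts as a strong sink for laterally varying modes while barely affecting the uniform mode. Boundary conditions are known to alter Turing conditions in single domains [18, 19]. In this example the change comes from a passive medium that treats all species identically.

## 6 Discussion

For two species on a neutral substrate, the classical Turing conditions are necessary for instability in every geometry and sufficient in some. This confirms the expectation of Krause et al. [10] beyond their asymptotic regimes. Under (15), the search for complex roots is replaced by the inequality (16), which also gives the largest value of $\kappa_0$ that a patterning mode can tolerate.

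The expectation does not extend to larger networks. With three species, any difference between the surface diffusivities allows some classically stable kinetics to be destabilised by a neutral substrate. Screening multi-species circuits with the classical dispersion relation alone can therefore miss instabilities.

The proofs of Theorems 1 and 2 use only that the substrate response is scalar, holomorphic, real on the real axis, nonvanishing for $k>0$, and maps $Q$ into itself. They apply to any passive medium with these properties. They also apply to any bounded smooth lateral cross-section, with $k^2$ a Neumann eigenvalue of its Laplacian.

Several questions remain open. For two species, we have not classified oscillatory instabilities when $r_Sr_B<1$ and one of the two ratios exceeds one. We do not claim that (15) is optimal, and it becomes restrictive as $\operatorname{tr}J\to0$. Finally, all our results concern linear stability, so the patterns that develop from the instabilities of Section 5 have yet to be determined.

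## Appendix A. Construction of the Multipliers

For a real $2\times2$ matrix $X$, put $\xi(X)=(X_{12}-X_{21})/2$. The symmetric part of $X$ has determinant $\det X-\xi(X)^2$. Hence $X\succ0$ exactly when $\operatorname{tr}X>0$ and $\xi(X)^2<\det X$. In that case, reducing the symmetric part to $I$ by a congruence shows that

$$
|\arg x^*Xx|\le\vartheta(X)<\frac\pi2,\qquad\text{where}\quad \sin^2\vartheta(X)=\frac{\xi(X)^2}{\det X}. \tag{21}
$$

Let $E=\operatorname{diag}(e_1,e_2)$ and $g(t)=at^2-2bt+c$. If $a>0$, then $\sqrt{r_c}$ is the larger of the two simple roots of $g$. For $t$ chosen as in Lemma 1, including the case $a=0$, we therefore have

$$
t>1,\qquad g(t)<0<g(t)+(c-a)(t^2-1). \tag{22}
$$

*Proof of (a).* Clearly $H_t\succ0$. The matrix $H_tE$ has positive trace, and its symmetric part has determinant

$$
e_1e_2-\frac{t^2(e_1+e_2)^2}{(1+t^2)^2}.
$$

This is positive exactly when $t^{-2}<r<t^2$. The matrix $-H_tJ$ has trace $c-a>0$, and its symmetric part has determinant

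$$
-\frac{g(t)\,\big[g(t)+(c-a)(t^2-1)\big]}{(1+t^2)^2},
$$

which is positive by (22).

*Proof of (b).* The symmetric parts of $R_t$, $R_tE$ and $-R_tJ$ have positive $(2,2)$ entries. Their determinants are respectively

$$
1-t^{-2},\qquad e_1e_2\big(1-r/t^2\big),\qquad -c\,g(t)/t^2,
$$

and these are positive under the stated conditions.

*Proof of (c).* After scaling, $E=\operatorname{diag}(1+\delta,1-\delta)$ with $0\le\delta<1$. Put

$$
m=\frac{(1+\delta)c+(1-\delta)a}{2}\ge\frac{a+c}2>\sqrt{ac},\qquad q=\frac{bm}{m^2+\det J}.
$$

Since $\det J=b^2-ac$,

$$
q^2+\frac{(b-qm)^2}{\det J}=\frac{b^2}{m^2+\det J}<1. \tag{23}
$$

Define

$$
P_0=\begin{pmatrix}1&-q(1+\delta)\\-q(1-\delta)&1\end{pmatrix},\qquad \det P_0=1-q^2+q^2\delta^2>0.
$$

The matrix $P_0E$ is symmetric with positive trace and determinant, so it is positive definite. Also,

$$
\operatorname{tr}P_0=2,\qquad \xi(P_0)=-q\delta,\qquad \operatorname{tr}(-P_0J)=c-a+2q\delta b>0,\qquad \xi(-P_0J)=b-qm.
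$$

By (23),

$$
\frac{\xi(P_0)^2}{\det P_0}+\frac{\xi(-P_0J)^2}{\det(-P_0J)}=\frac{q^2\delta^2+(b-qm)^2/\det J}{\det P_0}<1.
$$

Hence $P_0\succ0$ and $-P_0J\succ0$. Their angles $\vartheta_1=\vartheta(P_0)$ and $\vartheta_2=\vartheta(-P_0J)$ satisfy $\vartheta_1+\vartheta_2<\pi/2$.

Take $P=e^{-i\vartheta_1}P_0$. For $x\ne0$, (21) gives

$$
\arg x^*(iP)x\in\Big[\frac\pi2-2\vartheta_1,\frac\pi2\Big],\qquad \arg x^*PEx=-\vartheta_1,\qquad |\arg x^*(-PJ)x|\le\vartheta_1+\vartheta_2.
$$

Thus $iP\succeq0$, $PE\succ0$ and $-PJ\succ0$. ∎

## References

1. A. M. Turing. The chemical basis of morphogenesis. *Phil. Trans. R. Soc. B* 237, 37–72, 1952.
2. J. D. Murray. *Mathematical Biology II: Spatial Models and Biomedical Applications*. Springer, 2003.
3. P. K. Grant et al. Orthogonal intercellular signaling for programmed spatial behavior. *Mol. Syst. Biol.* 12, 849, 2016.
4. A. J. Catllá, A. McNamara and C. M. Topaz. Instabilities and patterns in coupled reaction-diffusion layers. *Phys. Rev. E* 85, 026215, 2012.
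5. N. Mahashri, T. E. Woolley and M. Chandru. Linear coupling of patterning systems can have nonlinear effects. *Phys. Rev. E* 111, 014224, 2025.
6. H. Levine and W.-J. Rappel. Membrane-bound Turing patterns. *Phys. Rev. E* 72, 061912, 2005.
7. A. Gomez-Marin, J. Garcia-Ojalvo and J. M. Sancho. Self-sustained spatiotemporal oscillations induced by membrane-bulk coupling. *Phys. Rev. Lett.* 98, 168303, 2007.
8. A. Rätz and M. Röger. Symmetry breaking in a bulk-surface reaction-diffusion model for signalling networks. *Nonlinearity* 27, 1805–1827, 2014.
9. F. Paquin-Lefebvre, W. Nagata and M. J. Ward. Pattern formation and oscillatory dynamics in a two-dimensional coupled bulk-surface reaction-diffusion system. *SIAM J. Appl. Dyn. Syst.* 18, 1334–1390, 2019.
10. A. L. Krause, V. Klika, J. Halatek, P. K. Grant, T. E. Woolley, N. Dalchau and E. A. Gaffney. Turing patterning in stratified domains. *Bull. Math. Biol.* 82, 136, 2020. arXiv:2006.06619.
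11. A. Diez, A. L. Krause, P. K. Maini, E. A. Gaffney and S. Seirin-Lee. Turing pattern formation in reaction-cross-diffusion systems with a bilayer geometry. *Bull. Math. Biol.* 86, 13, 2024.
12. N. Mahashri, A. L. Krause, M. Chandru and T. E. Woolley. Patterns in time and space from a single morphogen via nonlinear layering. arXiv:2605.05063, 2026.
13. A. L. Krause, E. A. Gaffney, P. K. Maini and V. Klika. Modern perspectives on near-equilibrium analysis of Turing systems. *Phil. Trans. R. Soc. A* 379, 20200268, 2021.
14. A. Elragig and S. Townley. A new necessary condition for Turing instabilities. *Math. Biosci.* 239, 131–138, 2012.
15. R. N. Shorten and K. S. Narendra. Necessary and sufficient conditions for the existence of a common quadratic Lyapunov function for a finite number of stable second order linear time-invariant systems. *Int. J. Adapt. Control Signal Process.* 16, 709–728, 2002.
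16. M. G. Strintzis. Tests of stability of multidimensional filters. *IEEE Trans. Circuits Syst.* 24, 432–437, 1977.
17. D. Henry. *Geometric Theory of Semilinear Parabolic Equations*. Springer, 1981.
18. R. Dillon, P. K. Maini and H. G. Othmer. Pattern formation in generalized Turing systems. I. Steady-state patterns in systems with mixed boundary conditions. *J. Math. Biol.* 32, 345–393, 1994.
19. V. Klika, M. Kozák and E. A. Gaffney. Domain size driven instability: self-organization in systems with advection. *SIAM J. Appl. Math.* 78, 2298–2322, 2018.
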